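\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Pyramidal groups of prime power degree]{A short proof of the solvability criterion for pyramidal groups of prime power degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is $m$-pyramidal if its involutions form a single conjugacy class, of size $m$. Let $m=p^k$ with $p$ an odd prime. A theorem of Gao and Garonzi, extended to $p=7$ by Guo and Zhu, says that all $m$-pyramidal groups are solvable exactly when $k$ is odd or $m=9$. We give a short proof, valid for every odd $p$, which uses no tables of simple groups and no computer. The classification of the finite simple groups enters in one short lemma, and we show that it can be avoided.
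\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

A Kirkman triple system consists of a finite set of points, a family of triples covering each pair of points exactly once, and a splitting of this family into classes, each of which partitions the points. The system is $m$-pyramidal under a group of automorphisms if this group has $m$ fixed points and one further orbit, which is regular. The case $m=3$ was studied in \cite{SMG}, after the work \cite{BRT} on Steiner triple systems. Gao and Garonzi \cite[Proposition 1.1]{GG} showed that a nontrivial group acting in this way satisfies the following definition. Throughout, groups are finite.

\begin{defi}
Let $m \geqslant 1$. A group is $m$-pyramidal if its involutions form a single conjugacy class and this class has size $m$.
\end{defi}

Thus $S_3$ and $A_4$ are $3$-pyramidal, and $A_5$ is $15$-pyramidal. Our purpose is to give a short proof of the following result.

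\begin{thm}\label{main}
Let $m=p^k$, where $p$ is an odd prime and $k \geqslant 1$. All $m$-pyramidal groups are solvable if and only if $k$ is odd or $m=9$.
\end{thm}

For $p \neq 7$ this is the main theorem of \cite{GG}. The proof given there uses the theorems of Brauer--Suzuki and Gorenstein--Walter, tables of maximal subgroups and a GAP computation. It also uses four classifications: affine $2$-transitive groups, minimal almost-simple groups, primitive groups with solvable stabilizers, and subgroups of prime power index in simple groups.

Guo and Zhu \cite{GZ} recently obtained the statement for all odd $p$ from a much more general description of the groups whose involutions are conjugate under automorphisms. They rely on the solution of Gross' conjecture on $2$-groups, the Schur multipliers of the simple groups, Hering's classification of transitive linear groups, Magma computations and the case $m=3$ from \cite{GG3}. They also use the work of Li and Zeng \cite{LZ} on groups with one class of involutions.

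Our argument runs as follows. Let $O(G)$ be the largest normal subgroup of odd order of a $p^k$-pyramidal group $G$. As in \cite{GG}, the involutions of $G/O(G)$ are the nontrivial elements of an elementary abelian group $V$. If $|V|=2$, we compute a determinant on a Sylow $2$-subgroup. Otherwise $|V|=p+1$, and the main task is to prove that the centralizer $C$ of $V$ is solvable. The key observation is that an element of even order commutes with an involution. Hence a coset of $C$ which permutes the $p$ involutions cyclically contains only elements of odd order, and this alone forces $C$ to be solvable. This replaces Section 3 and the minimal counterexample analysis in Section 4 of \cite{GG}. The last implication is due to Guralnick and Navarro \cite{GN}, and we prove it in full in Section \ref{almostsimple}.

Besides textbook group theory, we use three results. The first is the solvability of groups of odd order \cite{FT}, which we apply without further mention. The second is Kantor's theorem on Singer cycles, which takes the place of the classification of transitive linear groups in the earlier proofs. The third is the standard description of the automorphisms of the simple groups, used only in Lemma \ref{evenorder}. Remark \ref{free} shows how to replace it with theorems independent of the classification of the finite simple groups.

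Section \ref{pyramidal} contains the reduction and the case $|V|=2$. Sections \ref{almostsimple} and \ref{mersenne} treat the case $|V|>2$, and Theorem \ref{main} is deduced in Section \ref{proofmain}. Section \ref{seven} proves a lemma that is needed only for $p=7$, and so plays no part in the theorem as stated in \cite{GG}.

\section{Pyramidal groups}\label{pyramidal}

We write $x^y=y^{-1}xy$. The first lemma is the reduction used in \cite[Section 5]{GG}. It rests on Burnside's theorem that no nontrivial element of a nonabelian simple group has a conjugacy class of prime power size \cite[Theorem 31.3]{JL}.

\begin{lemma}\label{reduction}
Let $G$ be $p^k$-pyramidal, with $p$ an odd prime. Then the involutions of $G/O(G)$ are all conjugate, and they are the nontrivial elements of a normal subgroup $V \cong C_2^n$. Moreover $n=1$ or $2^n-1=p$.
\end{lemma}

\begin{proof}
Every involution of $\overline{G}=G/O(G)$ is the image of an involution of $G$. So the involutions of $\overline{G}$ form one class, whose size is a divisor $p^a$ of $p^k$. A minimal normal subgroup $V$ of $\overline{G}$ has even order, so it contains this class. Write $V$ as a direct product of isomorphic simple groups, and let $t$ be an involution in one of the factors, say $S$. Since $S \unlhd V \unlhd \overline{G}$, the size of the class of $t$ in $S$ divides $p^a$. By Burnside's theorem $S$ is abelian. Thus $V \cong C_2^n$ and $2^n-1=p^a$.

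If $n \geqslant 2$, then $p^a \equiv 3 \pmod 4$, so $a$ is odd. Then $(p^a+1)/(p+1)=p^{a-1}-p^{a-2}+\dots+1$ is an odd divisor of $2^n$. It therefore equals $1$, and $a=1$.
\end{proof}

A determinant is used to control the parity of $k$ at the end of \cite[Section 5]{GG}. Applied to a Sylow $2$-subgroup, the same idea needs no information on the composition factors of $G$. The resulting square also appears in \cite[Lemma 3.9]{GZ}.

\begin{lemma}\label{square}
Let a $2$-group $T$ act by automorphisms on a group $N$ of odd order, and let $t$ be an involution in the derived subgroup $T'$. Then $|N:C_N(t)|$ is a square.
\end{lemma}

\begin{proof}
We use induction on $|N|$ and may assume $N \neq 1$. Being solvable, $N$ has a nontrivial characteristic elementary abelian $r$-subgroup $A$, for some odd prime $r$. By coprime action \cite[Corollary 3.28]{MI} we have $C_{N/A}(t)=C_N(t)A/A$, so
$$|N:C_N(t)|=|N/A:C_{N/A}(t)| \cdot |A:C_A(t)|.$$
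The first factor is a square by induction. The second is $r^d$, where $d$ is the dimension of the $(-1)$-eigenspace of $t$ on the $\mathbb{F}_r$-space $A$. As $t \in T'$, its determinant $(-1)^d$ on $A$ equals $1$. Hence $d$ is even.
\end{proof}

\begin{prop}\label{one}
Let $G$ be a nonsolvable $m$-pyramidal group such that $G/O(G)$ has only one involution. Then $m$ is a square and $m \neq 9$.
\end{prop}

\begin{proof}
Put $O=O(G)$. A Sylow $2$-subgroup $T$ of $G$ embeds in $G/O$, so it has a unique involution $t$. If $T$ were abelian it would be cyclic, and then $G$ would have a normal $2$-complement \cite[Corollary 5.14]{MI} and be solvable. So $T' \neq 1$, which gives $t \in T'$. All involutions of $G$ lie in $O\langle t \rangle$, and by Sylow's theorem they are conjugate under $O$. Therefore $m=|O:C_O(t)|$, which is a square by Lemma \ref{square}.

Suppose that $m=9$, and let $K$ be the kernel of the conjugation action of $G$ on its involutions. Distinct involutions do not commute, because $T$ has only one. So $|K|$ is odd and $G/K$ is a nonsolvable transitive group of degree $9$. If $G/K$ is imprimitive, it embeds in $S_3 \wr S_3$. If it is primitive, then it is of affine type, since it has the nontrivial solvable normal subgroup $OK/K$, and so it embeds in $\AGL(2,3)$. Both $S_3 \wr S_3$ and $\AGL(2,3)$ are solvable, a contradiction.
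\end{proof}

\section{Almost-simple groups}\label{almostsimple}

Let $S$ be a nonabelian simple group, identified with its group of inner automorphisms. We recall two standard facts.
\begin{enumerate}
\item If $\Out(S)$ is not a $2$-group, then $S$ is of Lie type. This follows from the classification, because $\Out(S)$ is a $2$-group when $S$ is alternating, sporadic or the Tits group.
\item If $S$ is of Lie type, every automorphism of $S$ is a product of an inner, a diagonal, a field and a graph automorphism \cite[Theorem 2.5.1]{GLS}. The last three normalize both members of the standard $(B,N)$-pair of $S$.
\end{enumerate}
Note also that if a group element $g$ commutes with an involution $t$, then one of $g$ and $tg$ has even order.

\begin{lemma}\label{evenorder}
Every coset of $S$ in $\Aut(S)$ contains an element of even order.
\end{lemma}

\begin{proof}
This is clear for $S$ itself and for a coset of even order in $\Out(S)$. In the remaining case $S$ is of Lie type by (1), and by (2) the coset contains an element $\beta$ normalizing $B$ and $N$. Then $\beta$ acts on the Weyl group $N/(B \cap N)$. It permutes the simple reflections, since these are determined by $B$ and $N$. So it fixes the longest element, which is an involution. If $w \in N$ represents this involution, then one of $\beta$ and $w\beta$ has even order modulo $B \cap N$, and hence has even order.
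\end{proof}

The lemma also follows from the known fact that $S$ has a class of involutions invariant under $\Aut(S)$, see \cite{FGS}. The next statement is due to Guralnick and Navarro \cite[Theorem B(c)]{GN}.

\begin{prop}\label{coset}
Let $C \unlhd G$ and $x \in G$. If all elements of $Cx$ have odd order, then $C$ is solvable.
\end{prop}

\begin{proof}
Otherwise $G$ has a nonabelian chief factor $M/L$ with $M \leqslant C$. The hypothesis passes to $G/L$, so we may assume $L=1$. Let $S$ be a simple direct factor of $M$, and let $r \geqslant 1$ be minimal such that $x^r$ normalizes $S$. Any $s \in S$ centralizes $S^{x^i}$ for $0<i<r$, so
$$u^{(sx)^r}=u^{sx^r} \qquad \text{for all } u \in S.$$
Since $sx \in Cx$ has odd order, the automorphism of $S$ induced by $sx^r$ has odd order. As $s$ runs over $S$, these automorphisms fill a coset of $S$ in $\Aut(S)$. This contradicts Lemma \ref{evenorder}.
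\end{proof}

\section{Case $m$ a Mersenne prime}\label{mersenne}

In this section $G$ is a group with a normal subgroup $V \cong C_2^n$ that contains every involution of $G$, and $C=C_G(V)$. We view $V$ as a vector space over $\mathbb{F}_2$ and $G/C$ as a subgroup of $\GL(V)$. A Singer cycle of a finite vector space is a linear map that permutes the nonzero vectors in a single cycle.

\begin{thm}[Kantor \cite{Kantor}]\label{kantor}
If $H \leqslant \GL(n,q)$ contains a Singer cycle, then $\GL(n/d,q^d) \leqslant H \leqslant \GammaL(n/d,q^d)$ for some divisor $d$ of $n$, these groups being naturally embedded in $\GL(n,q)$.
\end{thm}

We have to exclude the possibility $G/C=\GL(V)$. The use of a Hall subgroup for this purpose comes from \cite[Section 2]{GG}, where an argument of Dempwolff is adapted. The subgroup of $\GL(V)$ chosen below also occurs in \cite[Section 3]{LZ}.

\begin{lemma}\label{large}
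If $n \geqslant 4$ and $C$ is solvable, then $G/C \neq \GL(V)$.
\end{lemma}

\begin{proof}
Suppose that $G/C=\GL(V)$. Write $V=U \oplus W$ with $\dim U=2$, identify $\GL(U)$ with $S_3$, and let $D$ be generated by a Singer cycle of $W$. The group $A_3 \times D$ has odd order, and it fixes no nonzero vector of $V$ because $\dim W \geqslant 2$.

Let $L$ and $M$ be the preimages in $G$ of $A_3 \times D$ and $S_3 \times D$. The solvable group $L$ has a Hall $2'$-subgroup $A$, unique up to conjugacy, and $L=AC$. The Frattini argument gives $M=LN_M(A)$. Since $|M:L|=2$, the group $N_M(A)$ contains an involution $v$. Then $v \in V$ and $[v,A] \leqslant V \cap A=1$. So $v$ is fixed by $A_3 \times D$, a contradiction.
\end{proof}

The following lemma is needed only for $p=7$, and we prove it in Section \ref{seven}.

\begin{lemma}\label{three}
If $n=3$, then $G/C \neq \GL(V)$.
\end{lemma}

\begin{thm}\label{prime}
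If $p=2^n-1$ is prime and the involutions of $G$ are all conjugate, then $G$ is solvable.
\end{thm}

\begin{proof}
The group $G/C$ acts faithfully and transitively on the $p$ involutions, so some element $Cx$ acts on them as a $p$-cycle. In particular, no element of the coset $Cx$ commutes with an involution. An element of even order commutes with the involution among its powers, so all elements of $Cx$ have odd order. By Proposition \ref{coset}, $C$ is solvable.

Now $Cx$ is a Singer cycle of $V$, and $n$ is prime because $2^n-1$ is. By Theorem \ref{kantor}, either $G/C$ lies in the metacyclic group $\GammaL(1,2^n)$, or $G/C=\GL(V)$. In the second case $n=2$ by Lemmas \ref{large} and \ref{three}, so $G/C \cong S_3$. In both cases $G/C$ is solvable, and hence so is $G$.
\end{proof}

\begin{rem}\label{free}
The classification of the finite simple groups can be avoided. Kantor's proof does not use it: it rests on \cite{CK}, for which see also the corrected version \cite{Kantor2}. So it is enough to prove Lemma \ref{evenorder} for a nonabelian composition factor $S$ of the group $C$ in Theorem \ref{prime}.

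Let $Q$ be a Sylow $2$-subgroup of $C$. By the Frattini argument we may choose $x \in N_G(Q)$. Thus $Q$ has more than one involution, and a cyclic group of automorphisms is transitive on its involutions. Higman \cite{Higman} proved that such a $2$-group is abelian or has exponent $4$. In the second case all squares lie in $V$. So $Q/V$ is abelian in both cases, and $S$ has abelian Sylow $2$-subgroups. By Walter's theorem \cite{Walter}, $S$ is some $\PSL(2,q)$, the Janko group $J_1$ or a group of Ree type, and each of these has one class of involutions. Hence every coset of $S$ in $\Aut(S)$ contains an element $\beta$ commuting with an involution $t \in S$, and one of $\beta$ and $t\beta$ has even order.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Assume first that $k$ is even and $m \neq 9$, so that $q=p^{k/2} \geqslant 5$. We use the example of \cite{GG}, the nonsolvable affine group $\mathbb{F}_q^2 \rtimes \SL(2,q)$. Translations have odd order and $-1$ is the only involution of $\SL(2,q)$. So the involutions of this group are the $q^2$ maps $v \mapsto b-v$, with $b \in \mathbb{F}_q^2$. The translation by $b/2$ conjugates $v \mapsto -v$ to $v \mapsto b-v$. Hence the group is $m$-pyramidal.

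Conversely, let $G$ be a nonsolvable $m$-pyramidal group, and let $n$ be as in Lemma \ref{reduction}. The quotient $G/O(G)$ is nonsolvable, so Theorem \ref{prime}, applied to this quotient, rules out $2^n-1=p$. Hence $n=1$. By Proposition \ref{one}, $k$ is even and $m \neq 9$. \qed

\section{Case $m=7$}\label{seven}

It remains to prove Lemma \ref{three}. Li and Zeng \cite[Section 3]{LZ} obtain this statement from a theorem of Alperin \cite{Alperin}. We give a direct argument.

Let $V=\mathbb{F}_2^3$. Recall that the irreducible $\mathbb{F}_2\GL(V)$-modules are the trivial module, $V$, its dual $V^*$, and the $8$-dimensional module of endomorphisms of $V$ of trace zero. In particular, the composition factors of $\End(V)$ have dimensions $1$ and $8$.

Let $G$ be a counterexample to Lemma \ref{three} of minimal order. For an abelian group $Z$ we write $Z^j=\{z^j : z \in Z\}$.

\subsection*{Step 1} $C$ is a $2$-group, and every chief factor of $G$ inside $C$ is isomorphic to $V$ or $V^*$.

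\begin{proof}
Let $P$ be a Sylow subgroup of $C$. Then $N_G(P)$ contains $V$, and $G=CN_G(P)$ by the Frattini argument. So $N_G(P)$ is a counterexample, and $P \unlhd G$ by minimality. If $|P|$ is odd, the involutions of $G/P$ lift to involutions of $G$, so $G/P$ is a counterexample and $P=1$. Thus $C$ is a $2$-group, and the chief factors of $G$ inside $C$ are irreducible modules for $G/C=\GL(V)$.

An element of order $7$ of $G$ centralizes no involution, hence no nontrivial element of $C$. So each normal subgroup of $G$ contained in $C$ has order congruent to $1$ modulo $7$, and this order is therefore a power of $8$. The dimensions of the chief factors in question are then divisible by $3$, which leaves only $V$ and $V^*$.
\end{proof}

\subsection*{Step 2} $C \cong (\mathbb{Z}/2^e\mathbb{Z})^3$ for some $e \geqslant 1$, and $C/C^2 \cong V$ as $G$-modules.

\begin{proof}
Let $Z=Z(C)$ have exponent $2^e$. It contains $V$ and so has exactly seven involutions. The subgroup $Z^{2^{e-1}}$ of $V$ is nontrivial and normal in $G$, so it equals $V$. Hence $Z \cong (\mathbb{Z}/2^e\mathbb{Z})^3$, and the map $z \mapsto z^{2^{e-1}}$ induces a module isomorphism $Z/Z^2 \cong V$. We must show that $Z=C$. If not, choose a chief factor $W/Z$ of $G$ with $W \leqslant C$.

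Squaring induces a $G$-equivariant map of sets $W/Z \to Z/Z^2$. It sends nonzero vectors to nonzero vectors: if $w^2=z^2$ with $z \in Z$, then $(wz^{-1})^2=1$, so $wz^{-1} \in V$ and $w \in Z$. The stabilizer in $\GL(V)$ of a nonzero vector of $V^*$ fixes no nonzero vector of $V$, so $W/Z \not\cong V^*$. By Step 1, $W/Z \cong V$.

Since $[W,C] \leqslant Z$, the commutator $[w,c]$ is multiplicative in both $w \in W$ and $c \in C$. It lies in $V$, because $[w,c]^2=[w^2,c]=1$. We obtain a $G$-equivariant homomorphism
$$C \longrightarrow \Hom(W/Z,V) \cong \End(V),$$
which is nontrivial because $W$ is not central in $C$. So some chief factor of $G$ inside $C$ has dimension $1$ or $8$, contrary to Step 1.
\end{proof}

\subsection*{Step 3} $G$ has an involution outside $C$.

\begin{proof}
View $C$ as a free module of rank $3$ over $R=\mathbb{Z}/2^e\mathbb{Z}$. The group $G/C$ is perfect, so it acts on $C$ with determinant $1$. Choose $s \in G$ acting on $V$ as a single unipotent Jordan block, so that $s^2 \notin C$ and $s^4 \in C$. As $C/C^2 \cong V$, there is $u \in C$ such that $u$, $u^s$, $u^{s^2}$ is a basis modulo $C^2$, and hence an $R$-basis of $C$. Thus $C \cong R[X]/(f)$, where $X$ acts as $s$ and $f$ is the characteristic polynomial of $s$. This is a monic cubic with $f(0)=-1$.

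Since $s^4$ acts trivially, $X^4-1=fg$ for some monic linear $g \in R[X]$. Comparing constant terms gives $g=X+1$. Monic polynomials can be cancelled in $R[X]$, so
$$f=(X-1)(X^2+1).$$
For the same reason, every element of $R[X]/(f)$ annihilated by $X-1$ is a multiple of $X^2+1$. The element $s^{-4}$ of $C$ commutes with $s$, so $s^{-4}=a^{s^2}a$ for some $a \in C$. Then $s^2a \notin C$ and $(s^2a)^2=s^4a^{s^2}a=1$.
\end{proof}

Step 3 contradicts the assumption that every involution of $G$ lies in $V$, and Lemma \ref{three} follows.

\end{document}
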